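\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\bF}{\mathbf F}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\tal}{{\widetilde\alpha}}
\newcommand{\hW}{\widehat W}
\newcommand{\hw}{{\widehat w}}
\newcommand{\hu}{{\widehat u}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
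\newcommand{\head}[1]{\medskip\noindent{\sf #1}\ }

\begin{document}

\title[Decomposition of global nonsymmetric functions]
{A short proof of the Harish-Chandra decomposition
of global nonsymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cherednik's decomposition of the global
nonsymmetric $q,t$-spherical function into its asymptotic series, for
all reduced root systems, together with the stabilization of the
nonsymmetric Macdonald polynomials that defines these series. The
series are written as infinite products of intertwiners, and the
decomposition is verified by pairing it with the Macdonald
polynomials. The proof treats all Weyl chambers at once and gives an
explicit domain of convergence.
\end{abstract}

\maketitle

{\small\centerline{{\bf MSC} (2020): 20C08, 33D52, 33D67}}

\tableofcontents

\setcounter{section}{-1}
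\section{Introduction}

The global nonsymmetric spherical function of \cite{C5} is, up to theta
factors, a series $\Psi(X,\La)$ in the nonsymmetric Macdonald
polynomials $E_b$. We prove the main theorem of \cite{Ch}, Theorem~2.2
there. It says that the coefficients of $E_b$ are values of rational
functions of the spectral parameter, that these functions form
convergent series $\Xi^{(w)}$ indexed by the Weyl group $W$, and that
$\Psi$ is a sum of the $\Xi^{(w)}$ weighted by theta functions and by a
$q,t$-analogue $\si$ of the Harish-Chandra $c$-function.

The argument in \cite{Ch} is an outline. It expands $\Psi$ in solutions
of the spinor Dunkl eigenvalue problem with unknown coefficients. These
are computed at the spectral points from the Shintani, evaluation and
constant term formulas, and then identified by an asymptotic analysis
in the manner of \cite{ChW}. The details of the last step and of the
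stabilization are omitted. The symmetric theorem was proved in full by
Stokman \cite{Sto}, nonreduced systems included. His proof also finds
unknown coefficients from asymptotics. It rests on the solution theory
of the bispectral quantum KZ equations \cite{MS,vM} and on the
Cherednik--Matsuo map.

We start from the other side of the formula. By definition, $\Psi$ is
the kernel, with respect to the Macdonald measure, of the operator that
multiplies each $E_b$ by a Gaussian factor $g_b$. So it suffices to
integrate the proposed sum against $E_b$. This sum is invariant under
an action of the affine Weyl group by intertwiners, and intertwiners
create every $E_b$ from $1$. Hence the integral is $h\,g_bE_b$ for a
single function $h$, and a leading term shows that $h=1$. The analytic
properties of $\Xi^{(w)}$ are all read off from one infinite product of
the same intertwiners. We need no basis of solutions and no asymptotics
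of $\Psi$. The eigenvalue equations for $\Psi$, its
$X\leftrightarrow\La$ symmetry, and the Shintani and evaluation
formulas are not used either.

Several ingredients have predecessors. Keeping the expansions in all
chambers together is the technique of $W$-spinors; see \cite{Op,ChO}.
Our Step~1 is a form of Harish-Chandra's recursion; cf.\ \cite{LS}.
Equation \eqref{rec} is essentially the spectral half of the bispectral
quantum KZ system. The regularity of its matrices and the reduction to
polynomials have counterparts in \cite{MS,vM}, and solving such a
system by an infinite product is classical. Cancelling the $c$-function
against half of the measure is familiar from the proof of spherical
inversion in \cite{Ro}. Closest to our Steps 5 and~6 is the operator
$\mathcal T$ of Langmann, Noumi and Shiraishi \cite[\S4.1]{LNS} in the
symmetric $GL_n$ theory. Its kernel is the product of a theta function,
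one asymptotic series and half of the measure, and its eigenvalues are
Gaussian. Related integrals for $t\in q^{-\Z_+}$ are in \cite{CE}, and
nonsymmetric series of type $A$ were recently studied in \cite{MMP}.
No results of the papers cited in this paragraph are used below.

Section 1 displays the construction for $A_1$. The proof is in
Section~2, which does not depend on Section~1.

\section{The rank one case}

Let $s(X)=X^{-1}$ and
$T=t^{1/2}+t^{-1/2}\frac{1-tX^2}{1-X^2}(s-1)$. The $E$-polynomials are
generated from $E_0=1$ by the rules
\[
E_{n}=t^{-1/2}XT(E_{1-n}),\qquad
E_{-n}=\Bigl(X^{-1}+\frac{t^{1/2}-t^{-1/2}}{tq^{n}-1}\,XT\Bigr)E_{1-n}
\qquad(n>0).
\]
They contain no $q$-shifts of $X$, so they act on the columns
$e_{-n}=Z^n\binom{E_{-n}(Z)}{E_{-n}(1/Z)}$ by matrices. With $z=Z^2$
and $\La^2=t^{-1}q^{-n}$, the second rule reads $e_{-n}=M(\La)e_{1-n}$,
where
\[
M(\La)=\begin{pmatrix}1&0\\0&z\end{pmatrix}
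+\frac{(1-t^{-1})\La^2}{(1-\La^2)(1-z)}
\begin{pmatrix}(t-1)z&z(1-tz)\\ t-z&(1-t)z\end{pmatrix}.
\]
For arbitrary $\La$ we run this recurrence backwards to $\La=0$.
Writing $(x)_\infty=\prod_{j\ge0}(1-q^jx)$, formula \eqref{prod} below
becomes
\[
\Xi^{(\id)}(\La)=\frac{(z)_\infty}{(z/t)_\infty}\,
\lim_{N\to\infty}M(\La)M(q^{1/2}\La)\cdots M(q^{N/2}\La)\binom10,
\]
and $\Xi^{(s)}(\La)=t^{-1/2}ZXT\,\Xi^{(\id)}(q^{1/2}\La)$. The two
entries of a column correspond to $X=Z$ and $X=1/Z$. The lower entries
are the basic hypergeometric series $\widetilde\Xi_-$ and
$\widetilde\Xi_+$ of \cite[\S1]{Ch}. For
$\theta(X)=\sum_{m\in\Z}q^{m^2/4}X^m$, the decomposition is
\[
\frac{\Psi(X,\La)}{\lan\mu\ran}=
\frac{(tq\La^{-2})_\infty}{(q\La^{-2})_\infty}\,
\theta\Bigl(\frac{t^{1/2}\La}{Z}\Bigr)\Xi^{(\id)}(\La)+
\frac{(t\La^{2})_\infty}{(\La^{2})_\infty}\,
\theta\Bigl(\frac{t^{1/2}}{\La Z}\Bigr)\Xi^{(s)}(\La^{-1}).
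\]
Multiply it by the measure $\mu(\La)=
\frac{(\La^2)_\infty(q\La^{-2})_\infty}
{(t\La^2)_\infty(tq\La^{-2})_\infty}$. The first weight turns into
$(\La^2)_\infty/(t\La^2)_\infty$, whose numerator cancels exactly the
denominators $1-q^j\La^2$ of the matrix product. The same happens in
the second term. This is why, for $|t|<1$, each term can be integrated
over $|\La|=1$.

\section{Arbitrary root systems}

Let $R\subset\R^n$ be a reduced irreducible root system with
$(\al,\al)=2$ for short roots. The symbols $\al_i,W,w_0,P,P_\pm,Q_+$
have their usual meaning, $\vt$ is the highest short root, and $a\le b$
means $b-a\in Q_+$. Fix $\log q$, where $0<|q|<1$, and numbers $k_\al$
depending only on $\nu_\al=(\al,\al)/2$. Put
\[
q_\al=q^{\nu_\al},\quad t_\al=q_\al^{k_\al},\quad
\de_\al=t_\al^{1/2}-t_\al^{-1/2},\quad
\rho=\tfrac12\sum_{\al>0}\al,\quad
\rho_k=\tfrac12\sum_{\al>0}k_\al\al .
\]
A subscript $i$ stands for $\al_i$, and
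$t_w^{1/2}=\prod_{\al>0>w\al}t_\al^{1/2}$ for $w\in W$.

The affine roots are $\tal=[\al,\nu_\al j]$ with $j\in\Z$. Such a root
is positive if $j>0$, or if $j=0$ and $\al>0$; we set $\al_0=[-\vt,1]$.
The group $\hW=P\rtimes W$ acts by
$bw[\al,\zeta]=[w\al,\zeta-(w\al,b)]$. The length of $\hw$ is the size
of $\la(\hw)=\{\tal>0:\hw\tal<0\}$. A product is \emph{reduced} if the
lengths add, $\pi$ denotes an element of length zero, and $\preceq$ is
the Bruhat order. For $b\in P$, let $b_\pm$ be the element of
$Wb\cap P_\pm$, and let $u_b\in W$ be shortest with $u_b(b)=b_-$. Then
$\pi_b=bu_b^{-1}$ is the shortest element of $bW$, and the product
$b_-=u_b\pi_b$ is reduced. We set $b_\sharp=b-u_b^{-1}(\rho_k)$.

The variables $X,\La$ are points of the torus $\mathrm{Hom}(P,\CC^*)$.
We write $X_a$ for the value at $a$, and $(q^x)_a=q^{(x,a)}$,
$X_\tal=q_\al^jX_\al$. The element $bw$ sends $X$ to $q^b\,w(X)$, and
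$(\hw f)(X)=f(\hw^{-1}X)$. We write $w_\La$ for the action on
functions of $\La$. Let
\begin{gather*}
\phi_\tal(X)=t_\al^{-1/2}\,\frac{1-t_\al X_\tal}{1-X_\tal},\qquad
\Phi_\hw=\prod_{\tal\in\la(\hw)}\phi_\tal,\qquad
\mu(X)=\prod_{\tal>0}\frac{1-X_\tal}{1-t_\al X_\tal},\\
\theta(X)=\sum_{b\in P}q^{(b,b)/2}X_b,\qquad\text{so that}\quad
\theta(q^bX)=q^{-(b,b)/2}X_b^{-1}\theta(X).
\end{gather*}
The constant term is denoted by $\lan\cdot\ran$, and
$\mu_\circ=\mu/\lan\mu\ran$. Here $\mu$ is expanded on the unit torus
when all $|t_\al|<1$. For other $t$, constant terms are continued
meromorphically; for $\lan\mu\ran$ this gives Macdonald's product.

The operators $T_i=t_i^{1/2}+\phi_i(X)(s_i-1)$, $0\le i\le n$, satisfy
$T_i-T_i^{-1}=\de_i$. For a reduced word
$\hw=\pi s_{i_l}\cdots s_{i_1}$ put $T_\hw=\pi T_{i_l}\cdots T_{i_1}$,
and let $Y_a=T_a$ for $a\in P_+$. We use three textbook facts, in
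which $q,t$ are generic.

\head{(A) The polynomials}(\cite[\S3.3]{Cb}, \cite[\S5.2]{M}).
The Laurent polynomial $E_b$ is defined over $\Q(q,t_\al)$, contains
$X_b$ with coefficient $1$, and satisfies
$Y_aE_b=q^{-(a,b_\sharp)}E_b$. For $a\in P_+$, the $E_c$ with
$c_+\le a$ have the same span as the $X_c$ with $c_+\le a$. If $\star$
inverts $X,q,t$, then $\lan E_bE_c^\star\mu\ran=0$ exactly when
$b\ne c$.

\head{(B) The Bruhat order}(\cite[\S2.7]{M}).
If $a\in P_+$, $c\in P$, $v\in W$ and $cv\preceq a$, then $c=a$ or
$c_+<a$.

\head{(C) Intertwiners}(\cite{C1}, \cite[\S3.3]{Cb}; we normalize them
as in \cite[\S\S2--3]{RY}).
The algebra spanned by the $T_\hw$ has a second representation, given
by
\[
T_i^\vee=T_i\ \ (i>0),\qquad T_0^\vee=(X_\vt T_{s_\vt})^{-1},\qquad
\pi^\vee=X_\om T_v\ \ (\pi=\om v,\ \om\in P,\ v\in W).
\]
In it, $T_b^\vee=X_b$ for $b\in P_-$. The rules
\begin{equation}\label{coc}
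I_\pi=\pi^\vee,\qquad
I_{s_i}(\La)=T_i^\vee+\frac{\de_i}{\La_{\al_i}-1},\qquad
I_{\hu\hw}(\La)=I_\hu(\hw\La)\,I_\hw(\La),
\end{equation}
the last one for reduced products, define operators $I_\hw(\La)$ on
functions of $X$. The operators $J_\hw(\La)=I_\hw(\La)/\Phi_\hw(\La)$
satisfy the last rule for all $\hu,\hw$. Finally,
\begin{equation}\label{create}
I_{\pi_b}(q^{-\rho_k})(1)=t_{u_b}^{1/2}E_b\qquad(b\in P).
\end{equation}
Note that the $T^\vee_\hw$ contain no $q$-shifts. They therefore
commute with multiplication by $W$-invariant functions of $X$.

\head{The global function.}It is
$\theta(q^{\rho_k})\Psi(X,\La)/\bigl(\theta(X)\theta(\La)\bigr)$, where
\begin{equation}\label{psi}
\Psi(X,\La)=\sum_{b\in P}g_b\,
\frac{E_b^\star(X)E_b(\La)}{\lan E_bE_b^\star\mu_\circ\ran},\qquad
g_b=q^{\frac{(b,b)}2-(b_-,\rho_k)}
=q^{\frac{(b_\sharp,b_\sharp)-(\rho_k,\rho_k)}2}.
\end{equation}
All we need about this series is that it converges
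\cite[Theorem 5.4]{C5}, to a function holomorphic in $X,\La$ and
meromorphic in the parameters. Indeed, the polynomials and the inverse
norm are products of $O(|b|)$ bounded factors, by \eqref{create} and
\cite[(3.4.2)]{Cb}. So the terms are at most $|g_b|e^{O(|b|)}$, locally
uniformly in all variables away from the hypersurfaces
$q_\al^jq^{(\rho_k,\al)}\in\{1,t_\al^{\pm1}\}$, $\al>0$, $j>0$.

\head{The chambers.}Let $r$ be the least of $1$ and the $|t_\al|$. Let
$\UU$ be the set of points $X=uZ$ with $u\in W$ and $|Z_{\al_i}|<r$ for
all $i>0$. It has one component for each $u$, and $Z$ is a
$W$-invariant function of $X\in\UU$. We record a function $f$ on $\UU$
as the column of its components $f_u(Z)=f(uZ)$. The formal version of
such columns is
\[
\cS=\bigoplus_{u\in W}\CC[[Z_{\al_1},\dots,Z_{\al_n}]],\qquad
(cv\,f)_u(Z)=f_{v^{-1}u}(q^{-u^{-1}c}Z)\quad(cv\in\hW).
\]
The $\phi_\tal$ are invertible elements of $\cS$, and
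$e_b:=Z_{b_-}^{-1}E_b$ belongs to $\cS$ by (A).

\begin{theorem}\label{main}
(i) {\sf Stabilization.} For each $w\in W$ there is a unique
$\Xi^{(w)}(X,\La)\in\cS$, with coefficients rational in
$q,t_\al,\La_\al$, such that
\begin{equation}\label{stab}
Z_{b_-}^{-1}E_b=\Xi^{(w)}(X,q^{b_--\rho_k})\quad
\text{for all $b\in P$ with }u_b^{-1}=w.
\end{equation}
The coefficients are regular when $\La_\al\notin q_\al^{\Z}$ for all
$\al>0$, and they have expansions in
$\Q[t_\al^{\pm1}][[q_\al\La_\al,\La_\al^{-1}\,(\al>0)]]$. The series
converges on $\UU$ for every $\La$ at which its coefficients are
regular.

(ii) {\sf Decomposition.} Let
\[
\si_*(\La)=\prod_{\al>0}\prod_{j\ge1}
\frac{1-t_\al q_\al^j\La_\al^{-1}}{1-q_\al^j\La_\al^{-1}},\qquad
\si_w(\La)=\si_*(\La)\prod_{\al>0>w\al}
\frac{1-t_\al\La_\al^{-1}}{1-\La_\al^{-1}} .
\]
For $X=uZ$ in $\UU$, and more generally wherever the series converge,
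\begin{equation}\label{dec}
\Psi(X,\La)=\lan\mu\ran\sum_{w\in W}w_\La\Bigl(\si_w(\La)\,
\theta(q^{\rho_k}\La Z^{-1})\,\Xi^{(w)}(X,\La)\Bigr).
\end{equation}
\end{theorem}

Theorem 2.2 of \cite{Ch} is the component $u=w_0$. There, with
$\iota=-w_0$, one has $Z_a=X_{a^\iota}^{-1}$ and
$\theta(q^{\rho_k}\La Z^{-1})=\theta(\La^\iota Xq^{\rho_k})$, and the
domain is $|X_\al|>1/r$ for $\al>0$. (We have corrected misprints in
the definitions of $\theta$ and $b_\sharp$ in \cite{Ch}.)

\medskip\noindent{\it Proof.}
Unless stated otherwise, $q$ and the parameters $t$ are algebraically
independent and of modulus less than $1$. We often omit the argument
$X$. The $\La_{\al_i}$, $i>0$, serve as coordinates on $\CC^n$, and
$\La=0$ means the origin. In these coordinates the \emph{spectral
points} $q^{b-\rho_k}$, $b\in P_-$, form a product of $n$ infinite
sets. So they are Zariski dense, even after those on a hypersurface are
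removed. This already gives the uniqueness in (i).

\head{Step 1. Rational interpolation.}Let $\chi\in\cS$ have components
$\chi_\id=1$ and $\chi_u=0$ for $u\ne\id$, and put
\[
\kappa(Z)=\prod_{\al>0}\prod_{j\ge0}
\frac{1-q_\al^jZ_\al}{1-t_\al^{-1}q_\al^jZ_\al}.
\]
Multiplying out the $T_i$ gives $Y_\rho=\sum_{cv\preceq\rho}y_{cv}\,cv$
with $y_{cv}\in\cS$ and $y_\rho=\Phi_{-\rho}$. Since
\begin{equation}\label{lab}
\la(b)=\{[-\al,\nu_\al j]:\ \al>0,\ 1\le j\le-(b,\al^\vee)\}
\qquad(b\in P_-),
\end{equation}
we have $y_\rho(Z)=q^{(\rho,\rho_k)}\kappa(Z)/\kappa(q^{-\rho}Z)$. For
$b\in P_-$ and $\La=q^{b-\rho_k}$, the equation
$\La_\rho Y_\rho E_b=E_b$ shows that $f=e_b$ solves the linear system
\begin{equation}\label{sys}
f_\id(0)=1,\qquad
f_u=\sum_{cv\preceq\rho}q^{-(u^{-1}c,\rho_k)}\,\La_{\rho-u^{-1}c}\,
\bigl(y_{cv}\,cv(f)\bigr)_u\quad(u\in W).
\end{equation}
By (B), the weight $\rho-u^{-1}c$ lies in $Q_+$, and it is zero only if
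$c=\rho$ and $u=\id$. So the system is polynomial in $\La$. At $\La=0$
it says that $f_u=0$ for $u\neq\id$ and that $f_\id/\kappa$ is
invariant under $Z\mapsto q^{-\rho}Z$. Its only solution there is
$\kappa\chi$, and the same is true modulo terms of degree $>d$ in the
$Z_{\al_i}$.

Modulo such terms the system is finite. Choose a square subsystem whose
determinant is nonzero at $\La=0$, and solve it by Cramer's rule. The
solution equals $e_b$ at every spectral point where the determinant is
nonzero. By density, the solutions for different $d$ are compatible.
We obtain a series $\Xi(\La)$, with coefficients rational in
$q,t_\al^{1/2},\La_\al$ and regular at $\La=0$, such that
\begin{equation}\label{soft}
\Xi(0)=\kappa\chi,\qquad \Xi(q^{b-\rho_k})\equiv e_b
\ \text{ modulo degree $>d$}.
\end{equation}
The congruence holds at the spectral points off a hypersurface that
depends on $d$.

\head{Step 2. The infinite product.}Let $b\in P_-$ and $\hu\preceq b$.
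By (B) applied to $\hu^{-1}$, we have $\hu\in WcW$ with $c\in P_-$ and
$c\ge b$. So $T_\hu^\vee$ is $X_c$ multiplied on both sides by
operators $T_i^{\pm1}$ with $i>0$. Moreover
$Z_b^{-1}X_c=\mathrm{diag}(Z_{u^{-1}c-b})$, with exponents in $Q_+$.
Hence $Z_b^{-1}T_\hu^\vee$ acts on $\cS$ by a matrix that is
holomorphic for $|Z_{\al_i}|<1$ and has Taylor coefficients in
$\Z[t_\al^{\pm1/2}]$. The operator $Z_b^{-1}I_b(\La)$ is a linear
combination of these matrices. By \eqref{create},
$I_b(q^{a-\rho_k})E_a=E_{a+b}$ for $a\in P_-$. So \eqref{soft} and
density give
\begin{equation}\label{rec}
\Xi(q^b\La)=Z_b^{-1}I_b(\La)\,\Xi(\La)\qquad(b\in P_-).
\end{equation}

Let $\tau\in\hW$ be the translation by $-\rho$. Define
\begin{gather*}
M_w(\La)=t_w^{-1/2}Z_\rho\,I_{w\tau}(q^\rho\La),\qquad M=M_\id,\qquad
\Xi^{(w)}(\La)=M_w(\La)\,\Xi(q^\rho\La),\\
S_w=\{\tal=[\al,\nu_\al j]:\ \al>0,\ w\tal>0\}.
\end{gather*}
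The set $-\tau\la(w\tau)$ consists of the $\tal\in S_w$ with
$j<(\rho,\al^\vee)$. Counting them shows that $\tau=w^{-1}\cdot w\tau$
is reduced. Thus \eqref{rec} gives $\Xi^{(\id)}=\Xi$ and
\begin{equation}\label{fin}
t_w^{1/2}\,I_{w^{-1}}(w\La)\,\Xi^{(w)}(\La)=\Xi(\La).
\end{equation}
The same roots $\tal$ label the simple factors of
$I_{w\tau}(q^\rho\La)$, which have the form
\begin{equation}\label{factor}
T_i^\vee+\de_\al\,\frac{\La_\tal}{1-\La_\tal}.
\end{equation}
In particular
$M(0)=Z_\rho X_{-\rho}=\mathrm{diag}(Z_{\rho-u^{-1}\rho})$. For
$|Z_{\al_i}|<1$ this matrix has norm $1$ and fixes $\chi$. Since
$M(q^{N\rho}\La)=M(0)+O(|q|^N)$, the products
\[
\Pi_N=M_w(\La)M(q^\rho\La)\cdots M(q^{(N-1)\rho}\La)
\]
are bounded, and $\Pi_{N+1}\chi-\Pi_N\chi=O(|q|^N)$. These estimates
are locally uniform in $Z$, in $\La$ away from the poles of the
factors, and in arbitrary parameters $0<|q|<1$, $t_\al\ne0$. Now
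$\Xi^{(w)}(\La)=\Pi_N\,\Xi(q^{N\rho}\La)$, and
$\Xi(q^{N\rho}\La)\to\kappa\chi$ coefficientwise by Step~1. Therefore
\begin{equation}\label{prod}
\Xi^{(w)}(\La)=\kappa(Z)\lim_{N\to\infty}
M_w(\La)M(q^\rho\La)\cdots M(q^{N\rho}\La)\,\chi .
\end{equation}

\head{Step 3. Proof of (i).}Every $\tal\in S_w$ labels exactly one
factor \eqref{factor} in \eqref{prod}. Consequently
\begin{equation}\label{hol}
\Xi^{(w)}\prod_{\tal\in S_w}(1-\La_\tal)\quad
\text{is holomorphic for }|Z_{\al_i}|<r,\ \ \La_{\al_i}\in\CC,
\end{equation}
and it is holomorphic in the parameters for all $0<|q|<1$,
$t_\al\neq0$. This proves the regularity and the convergence. (If all
coefficients happen to be regular at a point where some $\La_\tal=1$,
convergence there follows from the maximum principle.)

Let $\cR$ be the ring in (i) with the $t_\al^{1/2}$ adjoined. It is the
ring of power series in
$q\La_\vt,\La_{\al_1}^{-1},\dots,\La_{\al_n}^{-1}$. Give its fraction
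field the valuation by lowest total degree. As $q$ has positive
valuation, $\Xi(q^{N\rho}\La)\to\kappa\chi$ coefficientwise in this
sense too. The coefficients of $\kappa$ and of $\Pi_N$ lie in $\cR$,
which is complete. Hence so do those of $\Xi^{(w)}$.

We turn to \eqref{stab}. For $w=s_i$ and $\La=q^{-\rho_k}$, the
intertwiner in \eqref{fin} is $T_i+t_i^{-1/2}$. Its image is killed by
$T_i-t_i^{1/2}=\phi_i\,(s_i-1)$. So $\eta=\Xi(q^{-\rho_k})$ is
$W$-invariant, and \eqref{rec} and \eqref{create} give
$\Xi(q^{b-\rho_k})=\eta\,e_b$ for all $b\in P_-$. Since $(e_b)_\id$ is
invertible, \eqref{soft} forces $\eta=1$.

For arbitrary $b$, take $w=u_b^{-1}$ and $\La=q^{b_--\rho_k}$, so that
$w\La=q^{b_\sharp}$. By \eqref{create} and \eqref{fin}, the operator
$t_w^{1/2}I_{u_b}(q^{b_\sharp})$ sends both $e_b$ and $\Xi^{(w)}(\La)$
to $e_{b_-}$. Its factors are $T_i+\de_i/(z-1)$ with
$z=q^{(\al,b_\sharp)}$ and $(\al,b)>0$. They are invertible because
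$z\ne t_i^{\pm1}$, and \eqref{stab} follows. Finally, the sign changes
of the $t_\al^{1/2}$ fix all $E_b$, and so they fix $\Xi^{(w)}$ by
uniqueness. Thus only integral powers of $t_\al$ occur, and (i) is
proved.

\head{Step 4. The sum is a symmetrization.}By (C), the formula
\[
(\hw\bullet f)(\hw\La)=J_\hw(\La)f(\La)
\]
defines an action of $\hW$ on meromorphic functions of $X\in\UU$ and
$\La$. Put
\[
\Theta=\theta(q^{\rho_k}\La Z^{-1}),\qquad
F=\si_*\,\Theta\,\Xi/\theta(\La),\qquad \bF=\sum_{w\in W}w\bullet F .
\]
Let $b\in P_-$. The shift $\La\mapsto q^b\La$ multiplies
$\Theta/\theta(\La)$ by $q^{-(b,\rho_k)}Z_b$. By \eqref{lab},
$\Phi_b(\La)=q^{(b,\rho_k)}\si_*(\La)/\si_*(q^b\La)$. So \eqref{rec}
says precisely that $b\bullet F=F$. Thus $F$ is $P$-invariant, and
$\bF$ is $\hW$-invariant. For the generators, this invariance reads
\begin{equation}\label{inv}
(T_i^\vee-t_i^{1/2})\bF(\La)=\phi_i(\La)\bigl(\bF(s_i\La)-\bF(\La)\bigr),
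\qquad \pi^\vee\bF(\La)=\bF(\pi\La).
\end{equation}
Next, $\Phi_{w^{-1}}(w\La)=t_w^{-1/2}\si_w/\si_*$, so \eqref{fin} gives
\[
(w\bullet F)(w\La)=J_{w^{-1}}(w\La)^{-1}F(\La)
=\si_w\,\Theta\,\Xi^{(w)}/\theta(\La).
\]
Hence the sum in \eqref{dec} is $\theta(\La)\bF$. Setting
$K=\mu(\La)\theta(\La)\bF$, we have to prove that
$K=\mu_\circ(\La)\Psi$.

\head{Step 5. Pairing with the polynomials.}The function $\mu(w\La)$ is
the product of $(1-\La_\tal)/(1-t_\al\La_\tal)$ over all $\tal$ with
$w\tal>0$. The factors with $\al<0$ make up $1/\si_w$. Therefore
\[
K=\sum_{w\in W}w_\La(\Theta H_w),\qquad\text{where}\quad
H_w=\Xi^{(w)}\prod_{\tal\in S_w}\frac{1-\La_\tal}{1-t_\al\La_\tal}.
\]
By \eqref{hol}, $K$ is holomorphic on
$\DD=\{\La:|t_\al\La_\tal|<1\text{ for all }\tal>0\}$. This domain is a
connected union of cosets of the unit torus, and the constant term of a
holomorphic function on $\DD$ is its mean over any of them. The domain
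is stable under every $\pi$. It contains the closed alcove
$\{|\La_{\al_i}|\le1,\ 0\le i\le n\}$, and so it contains an
$s_i$-stable coset for each $i$.

For a Laurent polynomial $f(\La)$, let $\Ga(f)=\lan Kf\ran$ be the
constant term in $\La$. It is a holomorphic function on $\UU$. Write
$A'=\theta^{-1}A\,\theta$ for an operator $A$. Then $T_i'=T_i$ for
$i>0$. The functional equation of $\theta$ and the relation
$Y_\vt=T_0T_{s_\vt}$ give
\begin{equation}\label{prime}
\begin{aligned}
T_0'&=X_{\al_0}^{-1}T_0^{-1}=q^{-1}(T_0^\vee)^{-1}Y_\vt^{-1},\\
\pi'&=q^{-(\om,\om)/2}X_\om\pi=q^{-(a,a)/2}\,\pi^\vee Y_a^{-1}
\qquad(\pi=\om v,\ \ a=\pi^{-1}v\in P_+).
\end{aligned}
\end{equation}
These operators preserve Laurent polynomials. Letting $s_i,T_i',\pi'$
act in the variable $\La$, we obtain from \eqref{inv} that
\begin{align*}
(T_i^\vee K)f-K\,T_i'(f)&=
\mu\phi_i\,\bigl(\theta f\,s_i(\bF)-\bF\,s_i(\theta f)\bigr),\\
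\bigl((\pi^\vee K)f\bigr)(\La)&=\bigl(K\,\pi'(f)\bigr)(\pi\La).
\end{align*}
The second line uses that $\mu$ is $\pi$-invariant. Since $\mu\phi_i$
is $s_i$-invariant, the first line is odd under $s_i$, and its constant
term vanishes. Thus
\begin{equation}\label{twine}
\Ga\,T_i'=T_i^\vee\,\Ga\quad(0\le i\le n),\qquad
\Ga\,\pi'=\pi^\vee\,\Ga .
\end{equation}
In particular, $h=\Ga(1)$ satisfies $T_ih=t_i^{1/2}h$ for $i>0$, so it
is $W$-invariant. We claim that
\begin{equation}\label{eig}
\Ga(E_b)=h\,g_bE_b\qquad(b\in P).
\end{equation}

We argue by induction along a reduced word for $\pi_b$. Let
$\pi_b=\hw\pi_c$ be reduced, where $\hw$ is $s_i$ or $\pi$. By
\eqref{create}, $E_b$ is proportional to $IE_c$ for
$I=I_\hw(q^{c_\sharp})$. Let $I'$ be $I$ with $T_i',\pi'$ in place of
$T_i^\vee,\pi^\vee$. Then
\[
IE_c=(g_b/g_c)\,I'E_c .
\]
This is trivial for $s_i$ with $i>0$. For $\pi$ it follows from
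\eqref{prime}, because $g_b/g_c=q^{(a,a)/2-(a,c_\sharp)}$. For $s_0$ we
have $g_b/g_c=q^{1-(\vt,c_\sharp)}=:z$, and by \eqref{prime} both sides
equal $\bigl((T_0^\vee)^{-1}+\de_0z/(z-1)\bigr)E_c$. Now \eqref{twine}
gives $\Ga(IE_c)=(g_b/g_c)\,I\,\Ga(E_c)=h\,g_b\,IE_c$, which proves
\eqref{eig}.

\head{Step 6. The function $h$ equals $1$.}Let $L$ be a new variable.
Write $\Xi(w\La,L)$ for the $w$-component of $\Xi(X,L)$ with $Z$
replaced by $\La$, and expand
\[
\sum_{w\in W}H_w(X,\La)\,\Xi(w\La,L)=\sum_{a\in Q_+}B_a(X,L)\,\La_a .
\]
Each $B_a$ is a finite combination of elements of $\cS$, with
coefficients that are rational in $L$ and regular at $L=0$. Take
$L=q^{b-\rho_k}$ with $b\in P_-$. Then $\La_b\,\Xi(w\La,L)=E_b(w\La)$
by \eqref{stab}, and the expansion converges for $|\La_{\al_i}|\le1$ by
\eqref{hol}. Since
$\Theta=\sum_{c\in P}q^{(c,c)/2-(c,\rho_k)}Z_c\La_c^{-1}$, integration
over the unit torus gives
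\[
\Ga(E_b)=\sum_{w\in W}\lan\Theta\,H_w\,E_b(w\La)\ran
=g_bZ_b\sum_{a\in Q_+}q^{(a,a)/2}L_aZ_a\,B_a(X,L).
\]
Comparing with \eqref{eig}, we get
\[
h\;\Xi(X,L)=\sum_{a\in Q_+}q^{(a,a)/2}L_aZ_a\,B_a(X,L).
\]
The case $b=0$ shows that $h\in\cS$. Only finitely many $a$ contribute
to a given power of $Z$, so by density the identity holds for variable
$L$. Put $L=0$. Only $a=0$ remains, and only $w=\id$ contributes to
$B_0(X,0)$, because $\Xi(0)=\kappa\chi$. Hence
$h\,\kappa\chi=H_\id(X,0)=\kappa\chi$. As $h$ is $W$-invariant, $h=1$.

\head{Step 7. Proof of (ii).}The coefficient of $E_c$ in $E_b^\star$ is
a nonzero multiple of $\lan E_b^\star E_c^\star\mu\ran$. By (A) it
vanishes unless $c_+\le(-b)_+$. By the symmetry in $b,c$, it then
vanishes unless $c\in-Wb$, and in that case $g_c=g_b$. So \eqref{eig}
and \eqref{psi} give
\[
\lan K\,E_b^\star(\La)\ran=g_bE_b^\star(X)
=\lan\mu_\circ(\La)\Psi(X,\La)\,E_b^\star(\La)\ran .
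\]
The $E_b^\star$ span the Laurent polynomials. Hence
$K=\mu_\circ(\La)\Psi$, which is \eqref{dec} on $\UU$.

Both sides of \eqref{dec} are meromorphic in the parameters, by
\eqref{psi} and \eqref{hol}, so our assumptions on $q,t$ can be
dropped. If the series converge at a point $uZ$ not covered so far,
multiply all $Z_{\al_i}$ by $x\in(0,1]$. The identity holds for small
$x$, and it extends to $x=1$ by analytic continuation and Abel's
theorem. \qed

\head{The Gaussian.}Put $\La=q^{-\rho_k}$ in \eqref{dec}, for generic
$q,t$. If $w\ne\id$, then $w^{-1}\al_i<0$ for some $i>0$, and
$w_\La(\si_w)$ contains the factor $1-t_i\La_{\al_i}=0$. What remains
is
\[
\Psi(X,q^{-\rho_k})=\lan\mu\ran\,\si_*(q^{-\rho_k})\,\theta(X).
\]
This is the expansion of the Gaussian in Macdonald polynomials from
\cite{C5}, the case $b=0$ of the Shintani formula. It is an input in
\cite{Ch} and a consequence here.

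\end{document}
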